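\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newcommand{\sz}{\mathrm{sz}}
\newcommand{\ex}{\mathrm{ex}}

\begin{document}
\title{\bf Integer colorings with no rainbow progression:\\ the second term and the threshold for the number of colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{130mm}
\small\noindent{\bf Abstract:}
Let $g_{r,k}([n])$ be the number of $r$-colorings of $[n]$ with no rainbow $k$-term arithmetic progression. For fixed $r\ge k\ge3$, Lin, Wang and Zhou proved that $g_{r,k}([n])\sim\binom r{k-1}(k-1)^n$, and that every proper subset of $[n]$ has fewer such colorings. For every $k\ge3$ we count asymptotically the colorings that use at least $k$ colors. Their number is $\lambda_k^{n+o(n)}$ for an explicit $\lambda_k\in(k-2,k-1)$. We also show that the formula of Lin, Wang and Zhou remains true until $\log r$ has order $n/aw([n],k)$, where $aw$ is the anti-van der Waerden number, and fails beyond that order. For $k=3$ the transition is at $r=2^{(1+o(1))n/\log_3n}$. Finally, we prove that $[n]$ is the unique extremal set for a growing number of colors and for every irredundant density regular linear system, which answers a question of the same authors.
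\end{minipage}
\end{center}

\section{Introduction}
Write $[n]=\{1,\dots,n\}$. A \textit{$k$-term arithmetic progression}, or $k$-AP, is a set $\{a,a+d,\dots,a+(k-1)d\}$ of integers with $d\ge1$. An \textit{$r$-coloring} of $S\subseteq[n]$ is a map $S\to[r]$, and it is \textit{exact} if it is onto. A set is \textit{rainbow} if no color is repeated on it, and a coloring of $S$ is \textit{rainbow $k$-AP-free} if no $k$-AP in $S$ is rainbow. We denote the number of rainbow $k$-AP-free $r$-colorings of $S$ by $g_{r,k}(S)$.

Szemer\'edi's theorem~\cite{Sz} says that the largest size $\sz_k(n)$ of a subset of $[n]$ with no $k$-AP is $o(n)$. Its anti-Ramsey counterpart is the largest number $m_k(n)$ of colors that a rainbow $k$-AP-free coloring of $[n]$ can use. The \textit{anti-van der Waerden number} is $aw([n],k)=m_k(n)+1$. Picking one integer of each color shows that $m_k(n)\le\sz_k(n)$. Butler et al.~\cite{Butler} proved that $m_k(n)=n^{1-o(1)}$ for $k\ge4$, and Berikkyzy, Schulte and Young~\cite{BSY} proved that $m_3(n)=\log_3n+O(1)$.

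Counting colorings with a forbidden pattern goes back to a problem of Erd\H{o}s and Rothschild~\cite{Er}. Edge-colorings of $K_n$ with no rainbow triangle were counted by Balogh and Li~\cite{BL} and by Bastos, Benevides and Han~\cite{BBH}; the latter allow up to $2^{n/4300}$ colors. In the integers, with a fixed number of colors, Cheng et al.~\cite{Cheng} treated rainbow sums, and Li, Broersma and Wang~\cite{LBW} treated rainbow $3$-APs. Lin, Wang and Zhou extended the second result to all $k$. Let $f^{<k}(r,n)$ be the number of $r$-colorings of $[n]$ that use fewer than $k$ colors. All of these are rainbow $k$-AP-free, and for $r\ge k\ge 3$ we have
\begin{equation}\label{eq:f}
\binom r{k-1}\big((k-1)^n-(k-1)(k-2)^n\big)\le f^{<k}(r,n)\le\binom r{k-1}(k-1)^n.
\end{equation}

\begin{theorem}[Lin, Wang and Zhou~\cite{LWZ}]\label{thm:LWZ}
Fix $r\ge k\ge3$. There is $c>0$ such that, for all large $n$,
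\[
g_{r,k}([n])\le\binom r{k-1}(k-1)^n+(k-1)^{n-cn/\log n},
\]
and $g_{r,k}(S)<g_{r,k}([n])$ for every proper subset $S$ of $[n]$.
\end{theorem}

Li and Wang~\cite{LW} recently obtained the asymptotic count and the extremal set for generalized Sidon equations, again with $r$ fixed, and so confirmed a conjecture from~\cite{LWZ}.

In this paper we find the true size of the error in Theorem~\ref{thm:LWZ}, and the range of $r$ in which its main term is correct. The simplest way to use a $k$th color is to put it on a single integer. Let $T_k(n)$ be the number of pairs $(a,\chi)$ such that $\chi$ is a rainbow $k$-AP-free $k$-coloring of $[n]$ with $\chi^{-1}(k)=\{a\}$. Let $h_k(n)$ be the number of $(k-1)$-colorings of $[n]$ in which no set $\{d,2d,\dots,(k-1)d\}$ is rainbow. Our first result gives the size of this construction.

\begin{theorem}\label{thm:T}
For every $k\ge3$ the limit $\lambda_k=\lim_{n\to\infty}h_k(n)^{1/n}$ exists, is given by the series~\eqref{eq:lambda} below, and satisfies $k-2<\lambda_k<k-1$. Moreover, $T_k(n)=\Theta(h_k(n))$. For $k=3$ we have $\lambda_3=\sqrt2$ and $T_3(n)=\gamma_n2^{n/2}+O(2^{n/4})$, where $\gamma_n=6$ for even $n$ and $\gamma_n=4\sqrt2$ for odd $n$.
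\end{theorem}

Our main theorem bounds the number of all other colorings. It places no upper bound on $r$.

\begin{theorem}\label{thm:main}
For every $k\ge3$ there are $\mu<\lambda_k$ and $n_0$ such that, for all $n\ge n_0$ and all $r\ge k$,
\[
\Big|\,g_{r,k}([n])-f^{<k}(r,n)-k\binom rkT_k(n)\Big|\le r^{m_k(n)}\mu^n.
\]
\end{theorem}

If $r$ is fixed, or more generally if $\log r=o(n/m_k(n))$, then the right side is exponentially smaller than $T_k(n)$. So the error term $(k-1)^{n-cn/\log n}$ in Theorem~\ref{thm:LWZ} can be replaced by $(1+o(1))k\binom rkT_k(n)=\lambda_k^{n+o(n)}$, and this is asymptotically exact. For example, for fixed $r$,
\[
g_{r,3}([n])=\binom r22^n+(3\gamma_n+o(1))\binom r32^{n/2}.
\]

Next we determine how fast $r$ may grow.

\begin{theorem}\label{thm:threshold}
Fix $k\ge3$ and $0<\delta<1$. Let $r=r(n)\ge k$ and $m=m_k(n)$.
\begin{enumerate}[\rm(i)]
\item If $r^m\le((k-1)/\lambda_k)^n$, then $g_{r,k}([n])=(1+o(1))\binom r{k-1}(k-1)^n$.
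\item If $r^m\ge(k-1+\delta)^n$, then $\binom r{k-1}(k-1)^n=o(g_{r,k}([n]))$.
\item For $k=3$, the conclusion of {\rm(i)} holds whenever $r^m\le(2-\delta)^n$.
\end{enumerate}
\end{theorem}

Thus the typical coloring stops using only $k-1$ colors when $\log r$ has order $n/aw([n],k)$. For $k=3$ this happens at $r=2^{(1+o(1))n/\log_3n}$.

We treat subsets of $[n]$ in greater generality. Let $M$ be an integer matrix with $k\ge3$ columns. A \textit{solution} is a set of $k$ distinct integers which, in some order, satisfy $Mx=0$. Let $\ex_M(n)$ be the largest size of a subset of $[n]$ containing no solution. The matrix is \textit{irredundant density regular} if $\ex_M(n)=o(n)$. Let $g_{r,M}(S)$ count the $r$-colorings of $S$ with no rainbow solution, and let $m_M(S)\le\ex_M(n)$ be the largest number of colors in a coloring of $S$ with no rainbow solution. The $k$-APs are the solutions of the system $x_i-2x_{i+1}+x_{i+2}=0$, $i\in[k-2]$.

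\begin{theorem}\label{thm:extremal}
For every irredundant density regular matrix $M$ with $k\ge3$ columns there are $\xi,c>0$ and $n_0$ such that the following hold for all $n\ge n_0$, $r\ge k$ and $S\subseteq[n]$.
\begin{enumerate}[\rm(i)]
\item $g_{r,M}(S)\le r^{m_M(S)}(k-1)^{|S|}e^{o(n)}$, uniformly in $r$ and $S$.
\item If $|S|\ge(1-\xi)n$, then $g_{r,M}(S)\le\big(\binom r{k-1}+r^{m_M(S)}e^{-2cn}\big)(k-1)^{|S|}$.
\item If $r\le\exp(cn/\ex_M(n))$ and $S\ne[n]$, then $g_{r,M}(S)<g_{r,M}([n])$.
\end{enumerate}
For $k$-APs one can take $\xi=1/(3k(k-1))$.
\end{theorem}

\noindent\textit{Remark.} Part (iii) covers every fixed $r\ge k$, and the case $r<k$ is trivial, so this answers~\cite[Question~1]{LWZ}. For $3$-APs the range in (iii) is best possible apart from the value of $c$. Indeed, a largest $3$-AP-free set has $r^{\sz_3(n)}$ colorings, and $m_3(n)=o(\sz_3(n))$. By (i), this set has more colorings than $[n]$ once $r^{\sz_3(n)}\ge(2+\delta)^n$.
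\bigskip

\noindent{\bf Organization.} Section~\ref{sec:pre} sets up the containers and proves a merging lemma, which reduces any number of colors to a bounded number. Theorems~\ref{thm:T}, \ref{thm:main}, \ref{thm:threshold} and~\ref{thm:extremal} are proved in Sections~\ref{sec:T}, \ref{sec:main}, \ref{sec:threshold} and~\ref{sec:extremal}. Section~\ref{sec:remarks} describes what remains open.

\section{Notation and preliminaries}\label{sec:pre}
\noindent{\bf Notation.} Logarithms are natural unless a base is shown. Throughout,
\[
q=k-1,\qquad p=q!/q^q,
\]
so $p$ is the probability that a random $q$-coloring of $q$ points is rainbow. We write $h$ and $\lambda$ for $h_k$ and $\lambda_k$, and we always take $n$ large. Asymptotic notation may depend on $M$ and on parameters declared to be fixed, but is uniform over all sets, colorings and templates.

In this section and in Section~\ref{sec:extremal}, $M$ is any fixed matrix as in Theorem~\ref{thm:extremal}. In Sections~\ref{sec:T}--\ref{sec:threshold} the solutions are the $k$-APs. A coloring is \textit{rainbow-free} if it has no rainbow solution. Identifying two colors preserves this property.

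\subsection{Basic properties of solutions}
For every $\ell$, the integers congruent to $1$ modulo $\ell$ contain a solution. Hence every row of $M$ sums to zero, as is well known~\cite{FGR}. Translating and rescaling a solution, we obtain a solution $F$ with $\min F=0$ and $\gcd F=1$. Put $L=\max F$. A \textit{copy} is a set $x+dF$ with integers $x$ and $d\ne0$. Every copy is a solution, and two integers lie in at most $k^2$ common copies. For $k$-APs we have $F=\{0,\dots,q\}$ and $L=q$, and the copies are exactly the $k$-APs.

For $a\in[n]$ and $d\ne0$ let
\[
E_d(a)=(a+dF)\setminus\{a\}.
\]
For given $a$, there are $n/L-O(1)$ values of $d$ with $E_d(a)\subseteq[n]$, and each integer belongs to $E_d(a)$ for at most $q$ values of $d$.

\begin{theorem}[Szemer\'edi~\cite{Sz}, Varnavides~\cite{Va}]\label{thm:Var}
For all $\ell\ge3$ and $\delta>0$ there is $\gamma>0$ such that, for large $n$, every subset of $[n]$ of size at least $\delta n$ contains at least $\gamma n^2$ $\ell$-APs.
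\end{theorem}

Every $(L+1)$-AP contains a copy with the same two ends, so Theorem~\ref{thm:Var} also holds for copies.

\subsection{The hypergraph container method}
The container method is due to Balogh, Morris and Samotij~\cite{BMS} and to Saxton and Thomason~\cite{ST}. The following is a simplified form of~\cite[Corollary~3.6]{ST}.

\begin{theorem}\label{thm:ST}
For every $k$ there is $c>0$ with the following property. Let $\mathcal H$ be a $k$-uniform hypergraph with $N$ vertices and average degree $d>0$, and let $0<\varepsilon,\tau<c$. Suppose that, for $2\le j\le k$, any $j$ vertices lie in at most $c\varepsilon d\tau^{j-1}$ common edges. Then there are at most $\exp(c^{-1}N\tau\log(1/\varepsilon)\log(1/\tau))$ vertex sets, each spanning at most $\varepsilon e(\mathcal H)$ edges, such that every independent set lies in one of them.
\end{theorem}

As in~\cite{LBW,LWZ}, we apply it using the templates of~\cite{FOU}.

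\begin{definition}
A \textit{template} $P$ assigns a \textit{palette} $P(x)\subseteq[r]$ to each $x\in[n]$. It \textit{contains} a coloring $\chi$ of $S$ if $\chi(x)\in P(x)$ for all $x\in S$. A copy in $[n]$ is \textit{bad} if its palettes have a system of distinct representatives. A point $x$ is \textit{full} if $|P(x)|=q$, and \textit{typical} if it lies in at most $n^{1-1/(4k)}$ bad copies.
\end{definition}

\begin{corollary}\label{cor:cont}
For fixed $r\ge k$ there is a family $\mathcal C$ of $e^{o(n)}$ templates such that
\begin{enumerate}[\rm(i)]
\item every rainbow-free $r$-coloring of a subset of $[n]$ is contained in some $P\in\mathcal C$;
\item all palettes of every $P\in\mathcal C$ have size at most $q$;
\item every $P\in\mathcal C$ has $o(n^2)$ bad copies and $O(n^{1-1/(4k)})$ points that are not typical.
\end{enumerate}
\end{corollary}

\begin{proof}
Consider the hypergraph on $[n]\times[r]$ whose edges are the rainbow colorings of copies. It has $\Theta(n^2)$ edges and bounded codegrees. Apply Theorem~\ref{thm:ST} with $\tau=n^{-1/k}$ and $\varepsilon=n^{-1/(2k)}$. This gives $e^{o(n)}$ templates satisfying (i), each with $O(n^{2-1/(2k)})$ bad copies.

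In one of these templates, a copy whose palettes all have size at least $k$ is bad. By Theorem~\ref{thm:Var}, only $o(n)$ palettes have size at least $k$. Shrink these to singletons in all $r^{o(n)}$ possible ways. This creates no bad copy, so the resulting templates satisfy (i)--(iii).
\end{proof}

\begin{lemma}\label{lem:Hall}
Let $P\in\mathcal C$, and let $E$ be a copy that is not bad and whose palettes are nonempty. If $E$ has two full points with different palettes, then there is $J\subset E$ with $2\le|J|\le q-1$ and $|P(x)|\le|J|-1$ for all $x\in J$. In particular, $k\ge4$ and $E$ has at least two points that are not full.
\end{lemma}

\begin{proof}
Hall's theorem gives $J\subseteq E$ with $|\bigcup_{x\in J}P(x)|\le|J|-1$, and clearly $|J|\ge2$. If $J$ contained a full point, then $J=E$, and the union would have at least $k$ colors. So $J$ misses both full points.
\end{proof}

\subsection{Reducing the number of colors}
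The next lemma combines two ideas. The first, that small color classes cover few points, is familiar from the canonical van der Waerden theorem~\cite{EG}. The second is to branch on a rainbow edge and merge two of its classes, in the spirit of Voloshin's algorithm for counting colorings of mixed hypergraphs~\cite{Vo}.

\begin{lemma}\label{lem:merge}
For every $\varepsilon>0$ there is $R_1\ge k$ such that the following holds for all large $n$, all $R\ge R_1$, all $r$ and all $S\subseteq[n]$. If $S$ has $N$ exact rainbow-free $(R+1)$-colorings, then at most $e^{\varepsilon n}r^{m_M(S)}N$ rainbow-free $r$-colorings of $S$ use more than $R$ colors.
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $k^{2\delta}\le e^\varepsilon$. Let $\chi$ be a rainbow-free $r$-coloring of $S$ with more than $R$ colors. Let $V_1,\dots,V_R$ be its $R$ largest color classes, and let $U$ be the rest of $S$. Giving color $i$ to $V_i$ and color $R+1$ to $U$ defines an exact rainbow-free $(R+1)$-coloring $\psi$.

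Every class of $\chi$ inside $U$ has at most $n/R$ elements, and every copy contains two points of the same color. So $U$ contains at most $k^2n^2/R$ copies. If $R_1$ is large, Theorem~\ref{thm:Var} gives $|U|\le\delta n$.

Fix an ordering of the solutions in $S$. Start with the partition of $S$ into $V_1,\dots,V_R$ and the singletons of $U$. As long as some solution meets $k$ different blocks, take the first such solution. Two of its points have the same color under $\chi$. Record their positions within the solution, and merge their blocks.

Throughout this process $\chi$ is constant on each block. Hence only blocks inside $U$ are merged, and there are at most $\delta n$ steps. The number of possible records is therefore at most $(1+\binom k2)^{\delta n}\le e^{\varepsilon n}$. The final partition is determined by $\psi$ and the record. No solution meets $k$ of its blocks, so it has at most $m_M(S)$ blocks. This leaves at most $r^{m_M(S)}$ choices for $\chi$.
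\end{proof}

Colorings with at most $R$ colors are easier to handle. Each has the same color classes as some $R$-coloring, and
\begin{equation}\label{eq:few}
\text{a rainbow-free $R$-coloring of $S$ has the same classes as at most $r^{\min\{R,\,m_M(S)\}}$ $r$-colorings.}
\end{equation}

\section{Proof of Theorem~\ref{thm:T}}\label{sec:T}
We use the decomposition of the integers by smooth parts that is standard for dilation-invariant patterns; see~\cite{GWS,McNew}. A positive integer is \textit{smooth} if it has no prime factor larger than $q$, and an integer is \textit{rough} if it is coprime to $q!$. Every nonzero integer $x$ is uniquely a product of a smooth number $s(x)$ and a rough number. If $\omega$ is the density of the rough integers, then $\sum_{s\text{ smooth}}\omega/s=1$.

The \textit{cells around $a$} are the sets $\{a+sv:s\text{ smooth}\}\cap[n]$, where $v$ is rough and of either sign. They partition $[n]\setminus\{a\}$, and each set $E_d(a)=\{a+d,\dots,a+qd\}\subseteq[n]$ lies in one cell. A $q$-coloring of a union of cells is \textit{admissible} if no $E_d(a)$ in it is rainbow. Thus $[n]\setminus\{a\}$ has $h(a-1)h(n-a)$ admissible colorings, where $h(0)=1$. In a uniformly random admissible coloring, different cells are independent, and the color of each point is uniform by symmetry.

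\begin{proof}[\bf Proof of Theorem~\ref{thm:T}]
Let $t(x)=h(x)/h(x-1)$. When a coloring counted by $h(x-1)$ is extended to $x$, at most one color is forbidden. So $q-1\le t(x)\le q$. Since $h(x)$ is a product over the cells around $0$, we have $t(x)=t(s(x))$. Define $\lambda$ by
\begin{equation}\label{eq:lambda}
\log\lambda=\omega\sum_{s\text{ smooth}}\frac1s\log\frac{h(s)}{h(s-1)}.
\end{equation}
As $t(1)=q$ and $t(q)<q$, we have $q-1<\lambda<q$. The sets $\{x\ge 1:s(x)=s\}$ are periodic, and their densities $\omega/s$ sum to $1$. Therefore
\begin{equation}\label{eq:uniform}
\frac{h(b+\ell)}{h(b)}=\prod_{x=b+1}^{b+\ell}t(s(x))=\lambda^{\ell+o(\ell)}\quad\text{as $\ell\to\infty$, uniformly in $b\ge0$.}
\end{equation}
Taking $b=0$ gives $h(n)^{1/n}\to\lambda$.

Let $T(n,a)$ be the contribution of the point $a$ to $T_k(n)$. Then $T_k(n)\ge T(n,1)=h(n-1)\ge h(n)/q$. For the upper bound, assume by symmetry that $\ell=a-1$ is at most $b=n-a$. Every coloring counted by $T(n,a)$ is admissible on $[n]\setminus\{a\}$.

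Take a random admissible coloring and a rough $d$ with $\ell/q<d\le\ell/(q-1)$. The cell of $a-d$ is $\{a-d,\dots,a-(q-1)d\}$ and carries no constraint. So this cell together with $a+d$ is rainbow with probability $p$, and in that case there is a rainbow $k$-AP through $a$. These events are independent for different $d$. There are $\omega\ell/(q(q-1))-O(1)$ values of $d$, and~\eqref{eq:uniform} gives $h(\ell)h(b)=h(n-1)e^{o(\ell)}$. Hence, for some $c>0$,
\begin{equation}\label{eq:decay}
T(n,a)=O\big(e^{-c\min\{a-1,\,n-a\}}h(n)\big).
\end{equation}
Summing over $a$ gives $T_k(n)=O(h(n))$.

For $k=3$, admissible colorings are those that are constant on each cell, so $h(n)=2^{\lceil n/2\rceil}$. The conditions on a coloring counted by $T(n,a)$ are $\chi(a+d)=\chi(a+2d)$ and $\chi(a+d)=\chi(a-d)$, as in the count for $\mathbb Z_p$ in~\cite{LBW}. Each admissible coloring of the longer side extends in exactly one way. So $T_3(n)=\sum_{a=1}^n2^{\lceil\max\{a-1,n-a\}/2\rceil}$, and summing the geometric series gives the stated value.
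\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
Call a rainbow-free coloring of $[n]$ \textit{pointed} if it uses exactly $k$ colors and uses some color only once. Call it \textit{complex} if it uses at least $k$ colors and is not pointed. The main work is the following bound. To apply Lemma~\ref{lem:merge}, it is essential that $\mu_0$ does not depend on $r$.

\begin{proposition}\label{prop:complex}
For every $k\ge3$ there is $\mu_0<\lambda$ such that, for every fixed $r\ge k$ and all large $n$, at most $\mu_0^n$ $r$-colorings of $[n]$ are complex.
\end{proposition}

For $A\subseteq[n]$, let $H(A)$ be the number of $q$-colorings of $[n]\setminus A$ in which $E\setminus A$ is not rainbow for any $k$-AP $E\subseteq[n]$ with $|E\cap A|=1$. Given a set $C$ of $q$ colors, a coloring of $A$ that avoids $C$ has at most $H(A)$ rainbow-free extensions by colors from $C$. We first show that a second point of $A$ costs an exponential factor.

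\begin{lemma}\label{lem:two}
There is $\mu_1=\mu_1(k)<\lambda$ such that $H(A)\le\mu_1^{n+o(n)}$ whenever $2\le|A|=o(n)$.
\end{lemma}

\begin{proof}
Take distinct $a,a'\in A$, and consider the cells around $a$. Call the cell with rough part $v$ \textit{$K$-small} if $|v|>n/K$. Its points are of the form $a+sv$ with $s<K$. At most $\eta(K)n$ points lie in cells that are not $K$-small, where
\[
\eta(K)=2\sum_{s\text{ smooth}}\min\{1/K,1/s\}\longrightarrow0\quad\text{as }K\to\infty.
\]
Let $Z$ consist of $a$ and all cells meeting $A$. Then $|Z|\le1+K|A|+\eta(K)n$ for every $K$, so $|Z|=o(n)$. Every coloring counted by $H(A)$ is admissible on $[n]\setminus Z$, and this set has at most $h(a-1)h(n-a)=\lambda^{n+o(n)}$ admissible colorings.

Fix $K=K(k)$ with $\eta(K)\le1/(4q^2)$. Among the $n/q-O(1)$ sets $E_d(a')\subseteq[n]$, discard those that meet $Z$ or a cell that is not $K$-small. This removes at most $n/(4q)+o(n)$ sets. Discard also those with two points $a'+id$ and $a'+jd$ in the same $K$-small cell. For such a set there are distinct $s,s'<K$ with $s'(a'-a+id)=s(a'-a+jd)$, that is,
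\[
(sj-s'i)\,d=(s'-s)(a'-a)\ne0.
\]
So this removes at most $q^2K^2$ sets, and at least $n/(2q)$ remain.

The cells met by a remaining set meet at most $q^2K$ of the sets. We can therefore choose at least $n/(2q^3K)$ remaining sets whose points all lie in different cells. In a random admissible coloring of $[n]\setminus Z$, these sets are rainbow independently, each with probability $p$. In a coloring counted by $H(A)$, none of them is rainbow. Hence
\[
H(A)\le q^{|Z|}\lambda^{n+o(n)}(1-p)^{n/(2q^3K)}.\qedhere
\]
\end{proof}

For the next two subsections, fix $r$ and let $\mathcal C$ be given by Corollary~\ref{cor:cont}. We need to describe every template containing about $\lambda^n$ colorings or more. Such a template may have linearly many points that are not full.

\subsection{The case $k\ge4$}
Put $u=\log\frac q{q-1}$, and let
\[
(\theta,\sigma)=\Big(\frac45,\frac52\Big)\ \text{ if }q=3,\qquad(\theta,\sigma)=\Big(\frac35,2\Big)\ \text{ if }q\ge4,\qquad\mu_2=qe^{-\theta u/q}.
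\]
In both cases $3\theta<\sigma<3$.

\begin{lemma}\label{lem:lower}
For $k\ge4$ we have $\mu_2<\lambda$.
\end{lemma}

\begin{proof}
Color $1,\dots,n$ in order with $q$ colors, each time choosing uniformly among the colors that create no rainbow set $\{d,\dots,qd\}$. Let $B_d$ be the event that $\{d,\dots,(q-1)d\}$ is rainbow. There are $q-1$ choices at $qd$ if $B_d$ holds, and $q$ choices at all other steps. The entropy of the resulting coloring is at most $\log h(n)$, so
\[
\log h(n)\ge n\log q-u\sum_{d\le n/q}\Pr(B_d).
\]
For $B_d$ to hold, the points $d,\dots,(q-2)d$ must have distinct colors, and $(q-1)d$ must receive one of the two others. So $\Pr(B_d)\le2/q$ if $q\nmid d$, and $\Pr(B_d)\le2/(q-1)$ otherwise. The average of these bounds over $d$ tends to $2(q-1)/q^2+2/(q(q-1))$. This is $7/9$ for $q=3$, is $13/24$ for $q=4$, and is at most $1/2$ for $q\ge5$. In each case it is less than $\theta$.
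\end{proof}

\begin{lemma}\label{lem:stab}
Let $k\ge4$, and let $P\in\mathcal C$ satisfy $\prod_x|P(x)|\ge\mu_2^n$. Then there is a set $C$ of $q$ colors such that $P(x)\subseteq C$ for every typical $x$.
\end{lemma}

\begin{proof}
All palettes are nonempty. Give $x$ the weight $w(x)=u^{-1}\log(q/|P(x)|)$. Then $w(x)\ge q-|P(x)|$, and the total weight satisfies $W\le\theta n/q$. Call $x$ \textit{poor} if $|P(x)|\le q-2$. A poor point has weight at least $\sigma$; for $q=3$ this holds because $(3/2)^5<3^2$. Let $W'$ be the total weight of the poor points. At most $W-W'+W'/\sigma$ points are not full.

\smallskip
\textit{Step 1: typical full points that are congruent modulo $q$ have the same palette.}
The set $J$ in Lemma~\ref{lem:Hall} consists of poor points and has weight at least $\sigma(q-1)$. Indeed, for $q=3$ it has two points, and for $q\ge4$ its weight is at least $|J|(q+1-|J|)\ge2(q-1)$.

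Let $x$ be typical and full. Consider the full points $y\equiv x\pmod q$ with $P(y)\ne P(x)$. For all but $o(n)$ of them, the $k$-AP with ends $x$ and $y$ is not bad, and so its poor points have weight at least $\sigma(q-1)$. Each point is an inner term of at most $q-1$ of these $k$-APs. Thus there are at most $W'/\sigma+o(n)$ such $y$.

Suppose that a residue class has two typical full points with different palettes. Every full point of the class differs from one of them, so
\[
\frac nq-o(n)\le W-W'+\frac{3W'}\sigma\le\frac{3W}\sigma\le\frac{3\theta}\sigma\cdot\frac nq.
\]
This contradicts $3\theta<\sigma$.

\smallskip
\textit{Step 2: all typical full points have the same palette $C$.}
Let $d\equiv1\pmod q$ with $1\le d\le n/(10q)$. At least $0.9n-qW-o(n)\ge0.1n-o(n)$ of the $k$-APs with difference $d$ have their first $q$ terms typical and full. This gives $\Omega(n^2)$ $k$-APs, so one of them is not bad. By Lemma~\ref{lem:Hall}, its first $q$ terms have the same palette. They represent all residues modulo $q$, so Step~1 applies.

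\smallskip
\textit{Step 3: no typical point has a color outside $C$.}
Suppose that $a$ is typical and $c\in P(a)\setminus C$. For all but $o(n)$ of the sets $E_d(a)\subseteq[n]$, all points of $E_d(a)$ are typical and $E_d(a)\cup\{a\}$ is not bad. For such a set, the lists $P(x)\setminus\{c\}$ with $x\in E_d(a)$ have no system of distinct representatives. By Hall's theorem, some $j\ge1$ of these lists have at most $j-1\le q-1$ colors in total. None of the corresponding points is full, as $c\notin C$, and each has $|P(x)|\le j$. Their weight is at least $j(q-j)\ge q-1$ if $j<q$, and at least $q$ if $j=q$. So $E_d(a)$ has weight at least $q-1$.

For $q\ge4$, summing over $d$ gives $qW\ge(q-1)n/q-o(n)\ge3n/4-o(n)$. This contradicts $qW\le3n/5$. For $q=3$, use only those $d$ of the form $v$ or $4v$ with $v$ coprime to $6$. These give $5n/36-O(1)$ pairwise disjoint sets $E_d(a)\subseteq[n]$. So $W\ge5n/18-o(n)$, which contradicts $W\le4n/15$.
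\end{proof}

\subsection{The case $k=3$}
For $k=3$ we must allow templates in which half of the points are not full, and we argue differently. By Lemma~\ref{lem:Hall}, if all palettes are nonempty, then every $3$-AP containing two full points with different palettes is bad.

\begin{lemma}\label{lem:pal}
Let $k=3$, and let $P\in\mathcal C$ have nonempty palettes.
\begin{enumerate}[\rm(i)]
\item In each parity class $\pi$ of $[n]$, all but $o(n)$ full points have a common palette $C_\pi$.
\item If at least $0.43n$ points are full, then all but $o(n)$ of them have a common palette $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two points of $[n]$ lie in a common $3$-AP in $[n]$ if they have the same parity or are at distance at most $n/3$. So if $x$ is typical and full, all but $2n^{11/12}$ of the full points related to $x$ in one of these ways have palette $P(x)$. This proves (i), since a class with no typical full point has only $o(n)$ full points.

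For (ii), consider the six intervals $((i-1)n/6,in/6]$. If each has at least $n/\log n$ full points, choose a typical full point in each. The points chosen in adjacent intervals have the same palette, and (ii) follows. So suppose that some interval has only $o(n)$ full points, and that the two palettes in (i) differ. An interval containing a typical full point $x$ has only $o(n)$ full points in a class $\pi$ with $C_\pi\ne P(x)$. Thus every interval has at most $n/12+o(n)$ full points. The total is at most $5n/12+o(n)<0.43n$, a contradiction.
\end{proof}

For $A\subseteq[n]$, let $Q_K(A)$ be the set of $x\in[n]\setminus A$ that lie in at most $K$ of the $3$-APs $E\subseteq[n]$ with $|E\cap A|=1$. Join two points of $[n]\setminus A$ if they form a $3$-AP with a point of $A$. The colorings counted by $H(A)$ are constant on the components of this graph. Two points lie in at most three common $3$-APs, so every component with at most $K/3$ points lies in $Q_K(A)$. Hence
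\begin{equation}\label{eq:HQ}
H(A)\le2^{|Q_K(A)|+3n/K}.
\end{equation}

\begin{lemma}\label{lem:quiet}
Fix $K$. If $|Q_K(A)|\ge0.4n$, then $|A|=o(n)$.
\end{lemma}

\begin{proof}
Write $Q=Q_K(A)$, and let $\alpha$ be the indicator function of $A$. The interval $I_x=\{z:2z-x\in[n]\}$ has length $n/2+O(1)$. For $x,y\in Q$, and with all arguments restricted to $[n]$, we have
\begin{align}
\alpha(2z-x)&=\alpha(z)&&\text{for all but $K$ values of $z$},\label{eq:dil}\\
\alpha(2x-z)&=\alpha(z)&&\text{for all but $2K$ values of $z$},\label{eq:ref}\\
\alpha(z-(y-x))&=\alpha(z)&&\text{for all but $2K$ values of $z\equiv x\ (\mathrm{mod}\ 2)$}.\label{eq:shift}
\end{align}
The first two follow from the definition of $Q$. The third follows by applying~\eqref{eq:dil} at $(z+x)/2$, once for $x$ and once for $y$.

Call a parity class $\pi$ \textit{rich} if it contains $x,y\in Q$ with $n^{1/2}\le y-x\le n^{3/4}$. A class that is not rich has $O(n^{3/4})$ points of $Q$. If $\pi$ is rich, then by~\eqref{eq:shift} the function $\alpha$ is constant on all but $2K$ of the residue classes modulo $y-x$ inside $\pi$. So there is a number $\beta_\pi$ with
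\begin{equation}\label{eq:equi}
|A\cap\pi\cap I|=\beta_\pi|I|+O(n^{3/4})\quad\text{for every interval }I\subseteq[n].
\end{equation}

We claim that there are a rich class $\pi$ and an interval of length $\Omega(n/\log n)$ that misses $A\cap\pi$. Suppose first that $Q$ has no two consecutive integers. As $|Q|\ge0.4n$, some class $\pi$ contains $\Omega(n)$ pairs $x,x+2\in Q$, and so it is rich. By~\eqref{eq:shift}, the function $\alpha$ changes value at most $2K$ times along $\pi$. It vanishes on $Q\cap\pi$, and the claim follows.

Suppose instead that $x,x+1\in Q$. Call $z\in[n-1]$ a \textit{jump} if $\alpha(z)\ne\alpha(z+1)$. The point $x$ is not a jump. By~\eqref{eq:shift}, at most $2K$ jumps have $z-x$ odd. By~\eqref{eq:dil} for $x$ and for $x+1$, for all but $2K$ of the jumps with $z-x$ even, the point $x+(z-x)/2$ is also a jump. So repeated halving of $z-x$ takes every jump to one of at most $4K$ points, and there are $O(\log n)$ jumps. Since $|[n]\setminus A|\ge0.4n$, some interval of length $\Omega(n/\log n)$ misses $A$. At least one class is rich, so the claim holds.

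By the claim and~\eqref{eq:equi}, we have $|A\cap\pi|=o(n)$. Then~\eqref{eq:dil} gives
\[
|A\cap I_x|=o(n)\quad\text{for all }x\in Q\cap\pi.
\]
If the other parity class is also rich, then~\eqref{eq:equi} for that class, with $I=I_x$, completes the proof. Otherwise $|Q\cap\pi|\ge0.4n-o(n)$, so $Q\cap\pi$ meets every subinterval of $[n]$ of length $0.21n$. Taking a point $x$ in the first such interval and one in the last shows that $A$ has $o(n)$ points in $[0.11n,0.89n]$. Reflection in a point of $Q\cap[0.11n,0.32n]$ maps $[1,0.11n]$ into $[0.11n,0.89n]$. So $A$ has $o(n)$ points in $[1,0.11n]$ by~\eqref{eq:ref}, and by symmetry also in $[0.89n,n]$.
\end{proof}

\subsection{Completing the proof}
\begin{proof}[Proof of Proposition~\ref{prop:complex}]
Since $|\mathcal C|=e^{o(n)}$, it suffices to bound the number of complex colorings $\chi$ in a single $P\in\mathcal C$. For a set $C$ of $q$ colors, put $A=\{x:\chi(x)\notin C\}$. Note that $|A|\ge2$ when $\chi$ is complex.

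Let $k\ge4$. Either $P$ contains fewer than $\mu_2^n$ colorings of $[n]$, or Lemma~\ref{lem:stab} gives a set $C$ for which $A$ has no typical point. In the second case $|A|=o(n)$, and there are $e^{o(n)}$ choices for $A$ and its coloring. By Lemma~\ref{lem:two}, each choice has at most $\mu_1^{n+o(n)}$ extensions. In view of Lemma~\ref{lem:lower}, we can take any $\mu_0$ with $\max\{\mu_1,\mu_2\}<\mu_0<\lambda$.

Let $k=3$. Either $P$ contains at most $2^{0.43n}$ colorings of $[n]$, or Lemma~\ref{lem:pal}(ii) gives a set $C$. In the second case, $A$ and its coloring are determined by the colors of the $o(n)$ full points whose palette is not $C$. So again there are $e^{o(n)}$ choices. If $|Q_{100}(A)|<0.4n$, then $H(A)\le2^{0.43n}$ by~\eqref{eq:HQ}. Otherwise $H(A)\le\mu_1^{n+o(n)}$ by Lemmas~\ref{lem:quiet} and~\ref{lem:two}. We can take any $\mu_0$ with $\max\{\mu_1,2^{0.43}\}<\mu_0<\sqrt2$.
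\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Write $m=m_k(n)$. Choose $\varepsilon>0$ with $\mu_0e^\varepsilon<\lambda$, and let $R=R_1$ be given by Lemma~\ref{lem:merge}. Both depend only on $k$. Apply Proposition~\ref{prop:complex} with $R$ and with $R+1$ colors. Every exact rainbow-free $(R+1)$-coloring is complex. So~\eqref{eq:few} and Lemma~\ref{lem:merge} show that, for every $r$, at most $r^m(1+e^{\varepsilon n})\mu_0^n$ $r$-colorings are complex.

To count pointed colorings, choose a set $C$ of $q$ colors, one further color, and a pair counted by $T_k(n)$. There are $\binom rq(r-q)T_k(n)=k\binom rkT_k(n)$ such choices. In $O(r^kn^2(q-1)^n)$ of them, some color of $C$ is used at most once. These exceptional choices account for all pointed colorings with two or more singleton classes. The other choices correspond bijectively to the pointed colorings with exactly one singleton class. Hence
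\[
g_{r,k}([n])=f^{<k}(r,n)+k\binom rkT_k(n)+O\big(r^kn^2(q-1)^n+r^m(\mu_0e^\varepsilon)^n\big),
\]
where the implied constant depends only on $k$. Since $m\ge k$ for large $n$, the theorem holds for any $\mu$ with $\max\{q-1,\mu_0e^\varepsilon\}<\mu<\lambda$.
\end{proof}

\section{Proof of Theorem~\ref{thm:threshold}}\label{sec:threshold}
For part (iii) we show that, when $k=3$, the exponential growth rate of the number of colorings tends to $1$ as the number of colors used increases.

\begin{lemma}\label{lem:colors}
Fix $K$ and $0<\varepsilon<1$. There is $R_2$ such that the following holds for large $n$. Let $\chi$ be a rainbow $3$-AP-free coloring of $[n]$, let $C$ be a pair of colors, and let $A=\{x:\chi(x)\notin C\}$. If $|Q_K(A)|\ge\varepsilon n$, then $\chi$ uses at most $R_2$ colors.
\end{lemma}

\begin{proof}
Let $\bar\chi$ be obtained from $\chi$ by identifying the two colors of $C$. Let $x\in Q_K(A)$. If $z$ and $2x-z$ both lie in $A$, then they have the same color, because $\chi(x)\in C$. So $\bar\chi(2x-z)=\bar\chi(z)$ for all but $2K$ of the $z$ for which both sides are defined.

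There are $x<y$ in $Q_K(A)\cap[\varepsilon n/4,(1-\varepsilon/4)n]$ with $y-x\le3/\varepsilon$. Composing the reflections in $x$ and $y$, we get $\bar\chi(z+2(y-x))=\bar\chi(z)$ for all but $4K$ points $z$ of $I=[x-\varepsilon n/5,x+\varepsilon n/5]$. Considering the first occurrence of each color in $I$, we see that $\chi$ uses at most $6/\varepsilon+4K+1$ colors on $I$.

We finish with a doubling argument of the kind behind the logarithmic bound on $m_3(n)$ in~\cite{Butler}. Extending an interval to the right by at most its own length adds at most one color. Indeed, if the first two new colors first appeared at $a<b$, then $2a-b$ would have an old color, and $\{2a-b,a,b\}$ would be rainbow. The same holds on the left, and $O(1+\log(1/\varepsilon))$ extensions take $I$ to $[n]$.
\end{proof}

\begin{lemma}\label{lem:many}
For every $0<\varepsilon<1$ there is $R_3$ such that, for every fixed $r$ and all large $n$, at most $e^{2\varepsilon n}$ rainbow $3$-AP-free $r$-colorings of $[n]$ use more than $R_3$ colors.
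\end{lemma}

\begin{proof}
Let $K=\lceil3/\varepsilon\rceil$ and $R_3=R_2+1$, and let $\chi$ be such a coloring. For any two colors that are used, a closest pair of points with these two colors is at odd distance. Otherwise the midpoint would have one of the two colors and give a closer pair. So each parity class $\pi$ misses at most one color, and carries more than $R_2$ colors.

Choose $P\in\mathcal C$ containing $\chi$, and let $A_\pi=\{x\in\pi:\chi(x)\notin C_\pi\}$, with $C_\pi$ as in Lemma~\ref{lem:pal}(i). There are $e^{o(n)}$ choices for $P$, the two sets $A_\pi$ and their colorings. Identify $\pi$ with the interval $[\,|\pi|\,]$ by an affine map. Lemma~\ref{lem:colors} gives $|Q_K(A_\pi)|<\varepsilon|\pi|$. By~\eqref{eq:HQ}, the rest of $\pi$ can be colored in at most $2^{2\varepsilon|\pi|}$ ways. The total is at most $e^{o(n)}2^{2\varepsilon n}\le e^{2\varepsilon n}$.
\end{proof}

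\begin{proof}[\bf Proof of Theorem~\ref{thm:threshold}]
Since $m\to\infty$, we have $r=e^{o(n)}$ in parts (i) and (iii). By~\eqref{eq:f}, in these parts it suffices to show that $o(q^n)$ rainbow-free colorings use at least $k$ colors.

(i) By Theorems~\ref{thm:T} and~\ref{thm:main}, the number of these colorings is at most $r^k\lambda^{n+o(n)}+(q\mu/\lambda)^n=o(q^n)$.

(ii) Take a rainbow-free coloring with $m$ classes, and recolor its classes arbitrarily. This gives $g_{r,k}([n])\ge r^m$. Therefore
\[
\frac{g_{r,k}([n])}{\binom rqq^n}\ge\frac{r^{m-q}}{q^n}\ge\frac{(q+\delta)^{(1-q/m)n}}{q^n}\longrightarrow\infty.
\]

(iii) Choose $0<\varepsilon<1$ with $(2-\delta)e^{3\varepsilon}<2$, and let $R=\max\{R_1,R_3\}$. By Lemmas~\ref{lem:merge} and~\ref{lem:many}, at most $r^me^{3\varepsilon n}=o(2^n)$ rainbow-free colorings use more than $R$ colors. By~\eqref{eq:few} and Theorem~\ref{thm:main} for $R$ colors, at most $r^R2^{n/2+o(n)}=o(2^n)$ of them use between $3$ and $R$ colors.
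\end{proof}

\section{Proof of Theorem~\ref{thm:extremal}}\label{sec:extremal}
We return to a general matrix $M$, and put $\xi=1/(3kL)$. The next lemma follows the outline of~\cite{LBW,LWZ}: find a common palette, and then use many disjoint solutions through a point with another color. Here too we need constants that do not depend on $r$.

\begin{lemma}\label{lem:dense}
There is $c_0=c_0(M)>0$ such that the following holds for every fixed $r\ge k$ and all large $n$. If $S\subseteq[n]$ and $|S|\ge(1-\xi)n$, then at most $q^{|S|}e^{-c_0n}$ rainbow-free $r$-colorings of $S$ use at least $k$ colors.
\end{lemma}

\begin{proof}
It suffices to treat a single $P\in\mathcal C$. If at least $n/(7kL)$ points of $S$ are not full, then $P$ contains at most $q^{|S|}(1-1/q)^{n/(7kL)}$ colorings of $S$. So assume otherwise. Let $Y$ be the set of typical full points of $S$. Then $Z=[n]\setminus Y$ has size at most $n/(2kL)$. By Lemma~\ref{lem:Hall}, all palettes are equal on any copy in $Y$ that is not bad.

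Let $x\in Y$. At most $q|Z|$ of the copies $x+dF$ meet $Z$, and $o(n)$ are bad. So $P(y)=P(x)$ for all but $q|Z|+o(n)$ of the points $y\equiv x\pmod L$ in $[n]$. Since $2q|Z|\le(q/k)(n/L)$, any two points of $Y$ in the same residue class $\rho$ modulo $L$ have the same palette $C_\rho$.

For each $\rho$ and each $d\equiv1\pmod L$ with $1\le d\le n/(10L)$, at least $0.9n/L-k|Z|-O(1)=\Omega(n)$ points $x\equiv\rho$ satisfy $x+dF\subseteq Y$. One of these $\Omega(n^2)$ copies is not bad, so $C_{\rho+b}=C_\rho$ for all $b\in F$. As $\gcd F=1$, all points of $Y$ have the same palette $C$.

A coloring with at least $k$ colors gives some $a\in S$ a color outside $C$. At least $n/L-q|Z|-O(1)\ge n/(2L)$ of the sets $E_d(a)$ lie in $Y$. Among them we can find at least $n/(2q^2L)$ that are pairwise disjoint, and none of these may be rainbow. Summing over $a$, we find that $P$ contains at most $nq^{|S|}(1-p)^{n/(2q^2L)}$ of the colorings in question.
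\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:extremal}]
(i) Fix $\varepsilon>0$, and let $R=R_1$. By Corollary~\ref{cor:cont}, the set $S$ has at most $q^{|S|}e^{o(n)}$ rainbow-free $(R+1)$-colorings. By~\eqref{eq:few} and Lemma~\ref{lem:merge}, we get $g_{r,M}(S)\le r^{m_M(S)}q^{|S|}e^{2\varepsilon n}$ for all $r$ and $S$, once $n$ is large in terms of $\varepsilon$ and $M$.

(ii) Let $c=\min\{c_0/4,(\xi\log q)/2\}$, and take $\varepsilon=c$ and $R=R_1$. Apply Lemma~\ref{lem:dense} with $R$ and with $R+1$ colors. By~\eqref{eq:few} and Lemma~\ref{lem:merge}, the number of rainbow-free $r$-colorings of $S$ with at least $k$ colors is at most
\[
r^{m_M(S)}(1+e^{cn})q^{|S|}e^{-c_0n}\le r^{m_M(S)}q^{|S|}e^{-2cn}.
\]
At most $\binom rqq^{|S|}$ colorings use fewer than $k$ colors.

(iii) Here $r^{m_M(S)}\le e^{cn}$. If $|S|<(1-\xi)n$, then (i) gives $g_{r,M}(S)\le q^ne^{-cn+o(n)}$. If $(1-\xi)n\le|S|\le n-1$, then (ii) gives $g_{r,M}(S)\le(1/q+o(1))\binom rqq^n$. On the other hand, $g_{r,M}([n])\ge(1-o(1))\binom rqq^n$ by~\eqref{eq:f}. All these estimates are uniform in $r$ and $S$, and the result follows.
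\end{proof}

\section{Concluding Remarks}\label{sec:remarks}
The proof of Theorem~\ref{thm:main} also describes the exceptional colorings. For fixed $r$, almost every rainbow $k$-AP-free coloring of $[n]$ with at least $k$ colors uses exactly $k$ colors, one of them on a single integer. By~\eqref{eq:decay}, the distance from that integer to the nearer end of $[n]$ is bounded in probability.

For $k\ge4$, Theorem~\ref{thm:threshold} locates the critical value of $\log r$ only up to a factor depending on $k$. To find the constant, one would have to compare $m_k(n)$ with the largest size of a set that has at most $k-j-1$ points in every $k$-AP in $[n]$. Such a set can be colored arbitrarily while its complement is colored freely with $j$ colors. We have not been able to make this comparison.

\begin{question}
For $k\ge4$, is $g_{r,k}([n])=(1+o(1))\binom r{k-1}(k-1)^n$ whenever $r^{m_k(n)}\le(k-1-\delta)^n$?
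\end{question}

For $k=3$ the two conclusions of Theorem~\ref{thm:LWZ} fail at very different points. The interval $[n]$ stops being extremal when $\log r$ has order $n/\sz_3(n)$, while its typical coloring has two colors until $\log r$ has order $n/\log n$. For $k\ge4$, the argument in the Remark shows that the range in Theorem~\ref{thm:extremal}(iii) is optimal up to the value of $c$, provided that the next question has a positive answer.

\begin{question}
For $k\ge4$, is $\limsup_{n\to\infty}m_k(n)/\sz_k(n)<1$?
\end{question}

\end{document}
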